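\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bi}{^{(i)}}
\newcommand{\hpi}{\hat\pi}
\newcommand{\spi}{\pi^{\star}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A Pointwise Analysis of the UCBogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the regret bound of Rigollet and Zeevi for
two-armed nonparametric bandits with covariates. The proof counts the
rounds in which the policy recommends the wrong arm at one fixed point,
and then integrates over that point. Its only outside ingredient is
Hoeffding's lemma. For margin parameters $\alpha<1$ we obtain the
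theorem as originally stated. At the endpoint $\alpha=1$ we show that
the original statement is off by a power of $\log n$, find the exact
worst-case order, and prove that the stated rate holds after a
logarithmic change in the number of bins.
\end{abstract}

\section{Introduction}

In the bandit problem of \citet{Rob52}, an operator chooses repeatedly
between two arms and sees only the reward of the chosen one. When each
arm has a fixed reward distribution, policies based on upper confidence
bounds (UCB) lose only a logarithmic amount against the better arm; see
\citet{LaiRob85} and \citet{AueCesFis02}. In many applications, however,
the better arm depends on a {\it covariate}, such as the record of the
patient about to be treated. This version of the problem goes back to
\citet{Woo79} for parametric models and to \citet{YanZhu02} for
nonparametric ones.

\citet{RigZee10} studied it for $\beta$-H\"older mean rewards on
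$[0,1]^d$, under a margin condition with parameter $\alpha$. Their
policy $\hpi$, the {\it UCBogram}, cuts the cube into $M^d$ bins and
keeps a UCB index for each arm in each bin. Their main result
(Theorem~3.1 there) states that for $0<\alpha\le1$ and
$M=\lfloor(n/\log n)^{1/(2\beta+d)}\rfloor$, the regret after $n$ rounds
satisfies
\begin{equation}\label{eq:RZ}
R_n(\hpi)\le Cn\max\Big\{\Big(\frac{n}{\log n}\Big)^{-\frac{\beta(1+\alpha)}{2\beta+d}},\
\Big(\frac{n}{(\log n)^2}\Big)^{-\frac{2\beta}{2\beta+d}}\Big\}.
\end{equation}
The original proof divides the bins into two classes. Each bin in which
the arms are well separated is treated as a bandit without covariates,
to which the regret theorem of \citet{AueCesFis02} is applied. The
margin condition, which concerns points, must then be transferred to bin
averages. To this end the bins are sorted by average gap, the $j$th gap
is bounded from below, and the resulting sum is compared with an
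integral. \citet{PerRig13}, who reach the minimax rate with elimination
policies, and \citet{KocPreVel20}, who extend the UCBogram to general
functionals, also rely on a regret theorem for bandits without
covariates. \citet{ReeMelBro18} analyze a nearest neighbor policy by
counting inferior pulls on the cells of a family of nested partitions.

The aim of this paper is to show that the UCBogram needs none of these
devices. The policy recommends an arm at every point $x$ in every round,
whether or not the covariate falls near $x$. Let $m(x)$ be the expected
number of rounds in which this recommendation is wrong, and let
$\Delta(x)$ be the gap between the arms. We show that
$$
m(x)\le \frac{64\log n}{P_X(\text{bin of }x)\,\Delta(x)^2}
$$
as soon as $\Delta(x)$ exceeds a multiple of $M^{-\beta}$. The regret
equals $\int\Delta\,m\,\ud P_X$, so the margin condition now applies as
it stands. Bins are never classified, sorted or counted, their mean
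rewards never appear, and no theorem about bandits is invoked.

The ingredients have precedents. The comparison of indices is that of
\citet{AueCesFis02}, and the concentration step is the martingale
argument of \citet{Hoe63} and \citet{Azu67}. The closest antecedent is
the {\it expected sample density} that \citet{Zha25} introduced for
nearest neighbor policies; see also \citet{Ary25}. The representation of
the regret as an integral, to be split at a threshold on the gap, is
found in that line of work. Our contribution is to observe that for a
policy which is constant on bins, one counting inequality bounds this
density at every point, and that nothing more is required.

Theorem~\ref{th:main} proves \eqref{eq:RZ} for every $\alpha<1$, with
the same policy and the same $M$. For $\alpha=1$ this cannot be done:
Theorem~\ref{th:lower} exhibits a machine on which \eqref{eq:RZ} fails
by a factor $(\log n)^{d/(2\beta+d)}$. The slip lies in the final
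substitution of $M$ in the original proof, whose last display we recover
for all $M$ and all $\alpha\le1$. We prove both natural corrections. The
rate \eqref{eq:RZ} holds at $\alpha=1$ with slightly fewer bins, and for
the original bins we give a bound of the exact worst-case order.

\section{Description of the problem}

\subsection{Machine and regret}

We use the model of \citet{RigZee10}. A {\it machine} is a sequence of
independent triples $(X_t,Y_t^{(1)},Y_t^{(2)})$, $t\ge1$. The covariates
$X_t$ have a common law $P_X$ on $\cX=[0,1]^d$, the rewards lie in
$[0,1]$, and
$$
\E\big[Y_t\bi\mid X_t\big]=f\bi(X_t),\qquad i=1,2,
$$
for unknown functions $f\bi:\cX\to[0,1]$. Write
$\Delta=|f^{(1)}-f^{(2)}|$, and let $\spi(x)$ be an arm with the larger
mean at $x$, say arm~1 in case of equality.

In round $t$, a {\it policy} $\pi$ uses the observations of the earlier
rounds to select a function $\pi_t:\cX\to\{1,2\}$. The operator then
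sees $X_t$, pulls arm $\pi_t(X_t)$ and observes its reward. The
{\it regret} is
$$
R_n(\pi)=\E\sum_{t=1}^n\Delta(X_t)\,\1\big(\pi_t(X_t)\ne\spi(X_t)\big).
$$
The {\it inferior sampling rate} $S_n(\pi)$ is the same expression with
$\Delta(X_t)$ replaced by $\1(\Delta(X_t)>0)$.

\subsection{Density, smoothness and margin conditions}

\noindent{\sc Density condition.} For some $\underline c>0$, we have
$P_X(A)\ge\underline c\,{\rm Leb}(A)$ for all Borel sets $A\subset\cX$.

\medskip
\noindent{\sc Smoothness condition.} For some $\beta\in(0,1]$ and $L>0$,
and with $\|\cdot\|$ the Euclidean norm,
$$
|f\bi(x)-f\bi(x')|\le L\|x-x'\|^\beta,\qquad x,x'\in\cX,\ i=1,2.
$$

\noindent{\sc Margin condition.} For some $\alpha>0$, $C_\delta>0$ and
$\delta_0\in(0,1)$, the function $F(u)=P_X(0<\Delta\le u)$ satisfies
$F(u)\le C_\delta u^\alpha$ on $[0,\delta_0]$.

\medskip
The original theorem also assumes an upper bound on the density of
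$P_X$, which we do not need. The margin condition comes from
classification \citep{MamTsy99} and was brought to bandits by
\citet{GolZee09}. With $K=\max(C_\delta,\delta_0^{-\alpha})$, it gives
\begin{equation}\label{eq:margin}
F(u)\le\min(1,Ku^\alpha)\qquad\text{for all }u>0.
\end{equation}
Throughout, $C$ denotes a constant that depends only on
$d,\beta,L,\alpha,K,\underline c$ and may change from line to line.

\section{Policy and main result}

\subsection{Bins and indices}

Partition $\cX$ into $M^d$ cubes of side $1/M$, called {\it bins},
assigning common faces in any fixed way. Let $N_t\bi(x)$ be the number
of rounds $s<t$ in which $X_s$ fell in the bin of $x$ and arm $i$ was
pulled. Let $\hat f_t\bi(x)$ be the average of the rewards received in
those rounds. The {\it index} of arm $i$ at $x$ is
$$
I_t\bi(x)=\hat f_t\bi(x)+U_t\big(N_t\bi(x)\big),\qquad
U_t(k)=\sqrt{\frac{2\log t}{k}},
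$$
with $I_t\bi(x)=\infty$ if $N_t\bi(x)=0$. The UCBogram takes for
$\hpi_t(x)$ the arm with the larger index. Ties may be broken by any
rule that depends only on the past and on the bin. In particular,
$\hpi_t$ is constant on each bin.

\subsection{Regret of the UCBogram}

We consider two choices of $M$, of which the first is that of
\citet{RigZee10}:
$$
M_1=\Big\lfloor\Big(\frac n{\log n}\Big)^{\frac1{2\beta+d}}\Big\rfloor,
\qquad
M_2=\Big\lfloor\Big(\frac n{(\log n)^2}\Big)^{\frac1{2\beta+d}}\Big\rfloor .
$$
Both are at least $1$ for $n\ge2$. The only result we quote is
Hoeffding's lemma \citep{Hoe63}: a random variable $Y\in[0,1]$ satisfies
$\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2/8}$ for every real $\lambda$.

\begin{theorem}\label{th:main}
Assume the density, smoothness and margin conditions, with
$\alpha\in(0,1]$. For all $n\ge2$ and $M\ge1$,
\begin{equation}\label{eq:general}
R_n(\hpi)\le CnM^{-\beta(1+\alpha)}+CM^d\log n\times
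\begin{cases}
M^{\beta(1-\alpha)}&\text{if }\alpha<1,\\
1+\log M&\text{if }\alpha=1.
\end{cases}
\end{equation}
In particular,
\begin{align}
R_n(\hpi)&\le Cn\Big(\frac n{\log n}\Big)^{-\frac{\beta(1+\alpha)}{2\beta+d}}
&&\text{if }\alpha<1,\ M=M_1,\label{eq:a}\\
R_n(\hpi)&\le Cn\Big(\frac n{(\log n)^2}\Big)^{-\frac{2\beta}{2\beta+d}}
&&\text{if }\alpha=1,\ M=M_2,\label{eq:b}\\
R_n(\hpi)&\le Cn\Big(\frac n{\log n}\Big)^{-\frac{2\beta}{2\beta+d}}\log n
&&\text{if }\alpha=1,\ M=M_1.\label{eq:c}
\end{align}
\end{theorem}

\begin{proof}[\bf Proof]
Put $h=4L(\sqrt d/M)^\beta$, so that each $f\bi$ varies by at most $h/4$
on a bin, and put $V=64M^d(\log n)/\underline c$. We claim that
\begin{equation}\label{eq:point}
m(x):=\sum_{t=1}^n\p\big(\hpi_t(x)\ne\spi(x)\big)\le\frac V{\Delta(x)^2}
\qquad\text{whenever }\Delta(x)>h.
\end{equation}
Fix such an $x$, let $B$ be its bin, and label the arms so that
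$\spi(x)=1$. We drop the argument $x$ from $N_t\bi$, $\hat f_t\bi$ and
$I_t\bi$.

The noise collected from arm $i$ in $B$ is
$$
W_t\bi=\sum_{s<t}\big(Y_s\bi-f\bi(X_s)\big)\,\1\big(X_s\in B,\ \hpi_s(X_s)=i\big).
$$
Given $X_s$ and the earlier rounds, the $s$th indicator is known and
$Y_s\bi$ has mean $f\bi(X_s)$. Hoeffding's lemma, applied one round at a
time, therefore gives $\E\exp(\lambda W_t\bi-\lambda^2N_t\bi/8)\le1$.
For $1\le k<t$, Markov's inequality with $\lambda=\pm4U_t(k)$ yields
$$
\p\big(N_t\bi=k,\ |W_t\bi|>kU_t(k)\big)\le2e^{-2kU_t(k)^2}=2t^{-4}.
$$
Let $E_t$ be the union of these events over $i$ and $k$, so that
$\p(E_t)\le4t^{-3}$. Outside $E_t$, every arm with $N_t\bi\ge1$
satisfies $|\hat f_t\bi-f\bi(x)|\le h/4+U_t(N_t\bi)$.

Suppose that $E_t$ does not occur, that $\hpi_t(x)=2$ and that
$N_t^{(2)}\ge1$. Both indices are then finite, and
$$
f^{(1)}(x)-h/4\le I_t^{(1)}\le I_t^{(2)}\le f^{(2)}(x)+h/4+2U_t\big(N_t^{(2)}\big).
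$$
Since $h<\Delta(x)$, this forces $U_t(N_t^{(2)})\ge\Delta(x)/4$, and
hence $N_t^{(2)}\le q:=32(\log n)/\Delta(x)^2$. Thus
$$
\{\hpi_t(x)=2\}\subset A_t\cup E_t,\qquad\text{where}\quad
A_t=\big\{\hpi_t(x)=2,\ N_t^{(2)}\le q\big\}.
$$
Each time $A_t$ occurs and $X_t\in B$, arm 2 is pulled in $B$ and its
counter goes up by one. Therefore
$$
\sum_{t=1}^n\1(A_t)\,\1(X_t\in B)\le q+1.
$$
As $A_t$ is independent of $X_t$, taking expectations gives
$\sum_t\p(A_t)\le(q+1)/P_X(B)$. Since $\sum_t\p(E_t)<5$ and $q>6$, we
obtain $m(x)\le2q/P_X(B)$. The density condition now gives
\eqref{eq:point}.

It remains to integrate. Because $X_t$ is independent of $\hpi_t$, we
have $R_n(\hpi)=\int\Delta\,m\,\ud P_X$. On $\{\Delta\le h\}$ we use
$m\le n$. On $\{\Delta>h\}$ we use \eqref{eq:point} and
$1/\Delta=\int_h^\infty\1(\Delta\le u)\,u^{-2}\,\ud u$. By Fubini's
theorem,
\begin{equation}\label{eq:integral}
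R_n(\hpi)\le nhF(h)+V\int_h^\infty\frac{F(u)}{u^2}\,\ud u .
\end{equation}
By \eqref{eq:margin}, the first term is at most $Knh^{1+\alpha}$. The
integral is at most $Kh^{\alpha-1}/(1-\alpha)$ if $\alpha<1$, and at
most $1+K\max\{0,\log(1/h)\}$ if $\alpha=1$. This proves
\eqref{eq:general}.

For $j=1,2$ we have $M_j^d(\log n)^j\le nM_j^{-2\beta}$ and
$1+\log M_j\le C\log n$. Inserting these in \eqref{eq:general}, and
using $\lfloor y\rfloor\ge y/2$ for $y\ge1$, gives
\eqref{eq:a}--\eqref{eq:c}.
\end{proof}

Note that the confidence term $U_t$ depends on the total number of
rounds and not on the number of visits to the bin. A reduction to the
usual UCB policy in each bin has to account for this difference. The
proof above works on the original time scale, so the issue does not
arise.

\subsection{The inferior sampling rate}

\citet[Corollary~3.1]{RigZee10} deduce a bound on $S_n(\hpi)$ from
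\eqref{eq:RZ} through a comparison between $S_n$ and $R_n$. The estimate
\eqref{eq:point} gives that bound directly. It also shows that the bound
is correct as stated at $\alpha=1$, although \eqref{eq:RZ} is not.

\begin{cor}
Under the conditions of Theorem~\ref{th:main}, with $\alpha\in(0,1]$ and
$M=M_1$,
$$
S_n(\hpi)\le Cn\Big(\frac n{\log n}\Big)^{-\frac{\alpha\beta}{2\beta+d}}.
$$
\end{cor}

\begin{proof}[\bf Proof]
We argue as for \eqref{eq:integral}, now using
$\Delta^{-2}=2\int_h^\infty\1(\Delta\le u)\,u^{-3}\,\ud u$ on
$\{\Delta>h\}$:
$$
S_n(\hpi)=\int_{\{\Delta>0\}}m\,\ud P_X
\le nF(h)+2V\int_h^\infty\frac{F(u)}{u^3}\,\ud u
\le Kh^\alpha\big(n+2Vh^{-2}\big).
$$
For $M=M_1$ we have $V\le Cnh^2$ and
$h\le C(n/\log n)^{-\beta/(2\beta+d)}$.
\end{proof}

\section{Lower bound at the endpoint}

This section plays no part in the proof of Theorem~\ref{th:main}. It
shows that the correction made there at $\alpha=1$ is necessary. Even
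without noise, the UCBogram pulls the inferior arm about $(\log n)/g^2$
times in a bin with gap $g$, provided that the bin is visited often
enough. When the gap is linear in $x$, the resulting losses add up to a
harmonic sum.

\begin{theorem}\label{th:lower}
For every $d\ge1$, $\beta\in(0,1]$ and $L>0$, there is a machine with
uniform covariates that satisfies the smoothness condition and the
margin condition with $\alpha=1$, and on which the UCBogram with $M=M_1$
has
$$
R_n(\hpi)\ge c\,n\Big(\frac n{\log n}\Big)^{-\frac{2\beta}{2\beta+d}}\log n
$$
for some $c>0$ and all large $n$.
\end{theorem}

\begin{proof}[\bf Proof]
Let $\ell=\min(L,1)$, $f^{(1)}(x)=\ell x_1$ and $f^{(2)}=0$, and take
$Y_t\bi=f\bi(X_t)$. The smoothness condition holds because
$|x_1-x_1'|\le|x_1-x_1'|^\beta$ on $\cX$. The margin condition holds
because $F(u)\le u/\ell$.

Put $k_0=\lceil3M^{1-\beta}/\ell\rceil$, so that
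$3\le k_0\le4M^{1-\beta}/\ell$. Let $n\ge e^4$ be large enough that
$k_0\le M$. For $k_0\le k\le M$, consider one of the $M^{d-1}$ bins $B$
on which $x_1$ runs from $(k-1)/M$ to $k/M$, and set
$$
g=\frac{\ell k}M\in[3M^{-\beta},1],\qquad r=\frac{\log n}{4g^2}\ge1.
$$
On $B$ we have $g/2\le\Delta=f^{(1)}\le g$. The number $T$ of rounds
$t\in(n/2,n]$ with $X_t\in B$ is binomial, with mean
$$
\mu\ge\frac n{2M^d}\ge\frac{M^{2\beta}\log n}2\ge18r.
$$
By Chebyshev's inequality,
$\p(T<6r)\le\p(T<\mu/2)\le4/\mu\le1/2$.

We claim that if $T\ge6r$, then arm 2 is pulled more than $r$ times in
$B$ by time $n$. If not, arm 1 is pulled in $B$ in at least $5r$ of the
rounds in $(n/2,n]$. In the last such round $t$, the counters of $B$
satisfy $N_t^{(1)}\ge5r-1\ge4r$ and $N_t^{(2)}\le r$. Hence
$$
U_t(r)\le I_t^{(2)}\le I_t^{(1)}\le g+U_t(4r)=g+U_t(r)/2,
$$
that is, $U_t(r)\le2g$. But $t>n/2\ge\sqrt n$ gives
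$U_t(r)^2=8g^2(\log t)/\log n>4g^2$, a contradiction.

The expected regret incurred in $B$ is therefore at least
$\frac12\cdot r\cdot\frac g2=M(\log n)/(16\ell k)$. Summing over these
bins, we find
$$
R_n(\hpi)\ge\frac{M^d\log n}{16\ell}\sum_{k=k_0}^M\frac1k
\ge\frac{M^d\log n}{16\ell}\,\log\frac{\ell M^\beta}4 .
$$
The theorem follows, since
$M^d\log n\ge2^{-d}n(n/\log n)^{-2\beta/(2\beta+d)}$ and
$\log M\sim(\log n)/(2\beta+d)$.
\end{proof}

Theorem~\ref{th:lower} matches \eqref{eq:c}, and it exceeds the right
side of \eqref{eq:RZ} at $\alpha=1$ by a factor of order
$(\log n)^{d/(2\beta+d)}$. It concerns one policy with one choice of
$M$. The conclusion of \citet{RigZee10} that the UCBogram is minimax
optimal up to logarithmic factors is not affected.

\end{document}
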